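\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rmks}[equation]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\cl}{\overline}
\newcommand{\on}{\operatorname}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\title{Essential dimension in families and torsion primes}
\author{Claude}
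\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reichstein and Scavia showed that, in ``good characteristic'', essential dimension is semicontinuous in families of $G$-varieties. Over fields of infinite transcendence degree they deduced that each of its values is attained by a torsor over a smooth projective variety. We prove both results whenever the characteristic is not a torsion prime of $G$, and the second one with a single transcendental parameter. For semicontinuity the condition is optimal: at a torsion prime it fails for $G\times(\Z/\ell)^m$, for some $m$. We also determine the finite groups for which semicontinuity holds, give a connected semisimple counterexample, and construct examples over $\cl\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over an algebraically closed field $k$ of characteristic $p\geqslant0$, and let $X$ be a generically free primitive $G$-variety. The essential dimension $\ed(X)$ is the number of parameters needed to define the associated $G$-torsor; see Section~\ref{s.prelim}. Lower bounds on it usually come from fixed points. They are thus hard to obtain when $X$ is \emph{strongly unramified}, that is, birational to a $G$-torsor over a smooth projective irreducible variety. For special groups, strongly unramified varieties of large essential dimension were found by Colliot-Th\'el\`ene and Gabber~\cite{CT}, Farb, Kisin and Wolfson~\cite{FKW}, and Fakhruddin and Saini~\cite{FS}.

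Reichstein and Scavia~\cite[Theorem 1.1]{RS21} showed that $X$ can be replaced by a strongly unramified variety of the same dimension and essential dimension, if $k$ has infinite transcendence degree over its prime field. They deduce this from a semicontinuity theorem for families~\cite[Theorem 1.2]{RS21}. Both results assume ``good characteristic''. For an infinite group and $p>0$, this means that $G^\circ$ is reductive and all $G$-torsors over fields reduce to one finite subgroup of order prime to $p$. Their general criteria for this require $p$ not to divide the order of the Weyl group. The method was later axiomatized in~\cite{RS25}.

We replace good characteristic by a condition on torsion primes. These are the primes dividing $|G/G^\circ|$ and the classical torsion primes of the root datum (Definition~\ref{d.torsion}). If $p=0$, or if $p$ is not a torsion prime of $G$, then every $X$ is \emph{admissible} in the sense of Definition~\ref{d.adm}. This covers non-reductive groups and, for example, $\PGL_n$ for all $p\nmid n$, $E_7$ for $p\geqslant5$, and $E_8$ for $p\geqslant7$. Our first result is the following.

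\begin{thm}\label{t.free}
Let $G$ be a linear algebraic group over an algebraically closed field $k$, and let $X$ be an admissible $G$-variety. Assume that $G$ and $X$ descend to an algebraically closed subfield $k_0\subsetneq k$. Then there is a strongly unramified $G$-variety $Y$ over $k$ with $\dim(Y)=\dim(X)$ and $\ed(Y)=\ed(X)$.
\end{thm}

The assumption on $k_0$ is automatic in infinite transcendence degree. If $G$ is finite or connected reductive, $X$ may be taken to be a minimal compression of a generically free representation, defined over $\cl\Q$ or $\cl\F_p$. So, away from torsion primes, \emph{every} algebraically closed field other than $\cl\Q$ and $\cl\F_p$ carries a strongly unramified $Y$ with $\ed(Y)=\dim(Y)-\dim(G)=\ed(G)$.

Theorem~\ref{t.free} rests on the next result, in which the base may have mixed characteristic. We call a group scheme $G$ \emph{reductive} if it is smooth and affine, $G^\circ$ is reductive, and $G/G^\circ$ is finite. A \emph{family of $G$-varieties} over $B$ is a flat separated $B$-scheme of finite type with a $G$-action, whose geometric fibers are generically free primitive $G$-varieties.

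\begin{thm}\label{t.family}
Let $B$ be a noetherian scheme. Let $G$ be a reductive $B$-group scheme, or any linear algebraic group over a field over which $B$ is defined. Let $\mc X\to B$ be a family of $G$-varieties with admissible geometric fibers. Then for every $n\geqslant0$ the set $\{b\in B\mid\ed(\mc X_{\cl b})\leqslant n\}$ is a countable union of closed subsets of $B$.
\end{thm}

Say that \emph{semicontinuity holds for} a $k$-group $G$ if this conclusion is true for all families over noetherian $k$-schemes, admissible or not. It is natural to hope that it always holds, at least for connected groups. This is not so, and torsion primes are exactly the obstruction.

\begin{thm}\label{t.sharp}
Let $k$ be algebraically closed of characteristic $p>0$, let $\ell\neq p$ be a prime, and let $G$ be a linear algebraic $k$-group.
\begin{enumerate}
\item[(a)] Semicontinuity holds for $G\times(\Z/\ell)^m$ for all $m\geqslant0$ if and only if $p$ is not a torsion prime of $G$.
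\item[(b)] If $G$ is finite, semicontinuity holds for $G$ if and only if every subgroup of $G$ with a non-trivial normal $p$-subgroup embeds in the affine group $k\rtimes k^\times$.
\item[(c)] Semicontinuity fails for $\PGL_p\times(\PGL_\ell)^4$.
\end{enumerate}
\end{thm}

Finally, the mixed characteristic case gives examples over number fields.

\begin{thm}\label{t.Q}
Let $G$ be a finite group or a reductive group scheme over $\Z$. For every admissible $G$-variety $X$ over $\cl\F_p$ there is a strongly unramified $G$-variety $Y$ over $\cl\Q$ with $\dim(Y)=\dim(X)$ and $\ed(Y)=\ed(X)$.

In particular, if $\ed(G_{\cl\F_p})=\ed(G_{\cl\Q})$ for one non-torsion prime $p$, then there is such a $Y$ with $\ed(Y)=\dim(Y)-\dim(G)=\ed(G_{\cl\Q})$.
\end{thm}

The last hypothesis holds for every finite group of prime power order, by the Karpenko--Merkurjev theorem~\cite{KM}. It also holds for $G_2$, and for $\on{Spin}_n$ with $n\geqslant15$~\cite{GG}.

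\begin{rmks}
\begin{enumerate}
\item The auxiliary factor in Theorem~\ref{t.sharp}(a) cannot be omitted: by (b), semicontinuity holds for $\Z/p$.

\item In~\cite{RS21}, a finite group with no non-trivial normal $p$-subgroup is also declared to be in good characteristic. In this case \cite[Theorem 1.2]{RS21} is false as stated. Indeed, for $n\geqslant p+3$ the symmetric group $S_n$ is such a group. It contains $\Z/2p$, so semicontinuity fails for it by Theorem~\ref{t.sharp}(b). The statement is correct if the fibers are irreducible, since they are then admissible. In all other cases of good characteristic, $p$ is not a torsion prime.

\item We do not know whether Theorem~\ref{t.free} holds without admissibility, or without the subfield $k_0$. In particular, the case $k=\cl\Q$ remains open for general $G$. The case $k=\cl\F_p$ contains a well-known problem. For $G=G_2$ and $p$ odd it would give a generically non-trivial $G_2$-torsor over a smooth projective threefold. Its symbol would be a non-zero class in $H^3_{\rm nr}(-,\Q_2/\Z_2(2))$ of a threefold over a finite field. Whether such classes exist is \cite[Question 5.4]{CTK}; see~\cite{SS}.
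\end{enumerate}
\end{rmks}

Our proof of Theorem~\ref{t.family} follows the plan of Gabber~\cite{CT} and of~\cite{RS21}, with Bruhat--Tits theory in place of reduction to a finite subgroup. Theorem~\ref{t.sharp} is proved in Section~\ref{s.counter}. Its starting point is the observation in~\cite[\S9]{RS22} that a torsor under a $p$-group needs only one parameter over $F((t))$. The main new step is the construction of torsors that determine their field of definition (Proposition~\ref{p.rigid}). Theorems~\ref{t.free} and~\ref{t.Q} are proved in Section~\ref{s.free}, using the ``discriminant avoidance'' of Starr and de Jong~\cite{SdJ}. Reduction modulo $p$ as a source of examples over number fields is familiar from the integral Hodge conjecture~\cite{Tot13}.

\section{Notation and preliminaries}\label{s.prelim}

\subsection*{Group actions and essential dimension}
Linear algebraic groups are smooth, and varieties are reduced, separated and of finite type. A $G$-variety is \emph{primitive} if it is non-empty and $G$ permutes its geometric irreducible components transitively. It is \emph{generically free} if the scheme-theoretic stabilizers are trivial on a dense open subset. A generically free primitive $G$-variety $X$ over $k$ determines a $G$-torsor $\tau_X$ over the field $k(X)^G$.

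For a torsor $\tau$ over $F\supset k$, the number $\ed_k(\tau)$ is the least transcendence degree over $k$ of a subfield of $F$ to which $\tau$ descends. We set $\ed_k(X)=\ed_k(\tau_X)$, and drop the subscript when $k$ is algebraically closed. The maximum of $\ed(X)$ is $\ed(G)$; it is attained by any generically free representation. We will use three standard facts.
\begin{enumerate}
\item[(E1)] $\ed(X)$ is unchanged by extensions of algebraically closed fields. If $X$ is defined over a field $K$, then $\ed(X_{\cl K})=\ed_{K'}(X_{K'})$ for all large enough finite extensions $K'/K$. See~\cite[Lemma 2.2]{RS22}.
\item[(E2)] $\ed(X\times\P^m)=\ed(X)$, where $G$ acts trivially on $\P^m$.
\item[(E3)] Inducing a torsor from a subgroup of a finite group does not change its essential dimension. (Reductions of structure are points of a finite \'etale scheme.)
\end{enumerate}

\subsection*{Torsion primes}
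In this subsection $k$ is algebraically closed of characteristic $p$. Let $(X^*,\Phi,X_*,\Phi^\vee)$ be the root datum of $G^\circ/R_u(G^\circ)$.

\begin{defin}\label{d.torsion}
A prime is a \emph{torsion prime} of $G$ if it divides $|G/G^\circ|$, or the order of the torsion subgroup of $X_*/\Z\Psi^\vee$ for some $\Psi\subset\Phi$ with $\Psi=\Phi\cap\Z\Psi$.
\end{defin}

For connected groups this is the definition of~\cite[\S2]{Ste}. The torsion primes of a connected simple group are those dividing the order of its fundamental group, together with: $2$ in types $B_n$ ($n\geqslant3$), $D_n$ and $G_2$; $2,3$ in types $F_4,E_6,E_7$; and $2,3,5$ in type $E_8$. We need the following theorem of Grothendieck~\cite{Gro} and Demazure~\cite{Dem}; see also~\cite[\S1]{Tot05}.

\begin{thm}\label{t.GD}
Let $H$ be a split connected reductive group over a field. A prime $q$ is not a torsion prime of $H$ if and only if every $H$-torsor over every field extension is split by a finite extension of degree prime to $q$.
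\end{thm}

The \emph{monodromy group} of a $G$-torsor over $F\supset k$ is the image of the induced homomorphism $\Gal(F)\to G/G^\circ$. For $\tau_X$ it is the stabilizer of an irreducible component of $X$.

\begin{defin}\label{d.adm}
A $G$-torsor over a field $F\supset k$ is \emph{admissible} if $p=0$, or if $p$ is not a torsion prime of $G^\circ$ and the monodromy group has no non-trivial normal $p$-subgroup. A $G$-variety $X$ is \emph{admissible} if it is generically free and primitive and $\tau_X$ is admissible.
\end{defin}

\subsection*{Non-reductive groups}

\begin{lemma}\label{l.unip}
Let $G$ be a linear algebraic group over a field $k$.
\begin{enumerate}
\item[(a)] After a finite extension of $k$, the geometric unipotent radical $U$ is defined over $k$, and $H^1(F,G)\to H^1(F,G/U)$ is bijective for every field $F\supset k$.
\item[(b)] If $k$ is algebraically closed, there is a smooth subgroup $S\subset G$, with $S^\circ$ a torus, such that $H^1(F,S)\to H^1(F,G)$ is surjective for every $F\supset k$.
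\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $k$ so that the derived series of $U$ is defined over $k$ and has split quotients. A Galois twist of such a quotient is split over $F^{\rm sep}$, hence over $F$~\cite[Theorem B.3.4]{CGP}. So its $H^1$ and $H^2$ vanish. Now apply~\cite[I.5.5--5.6]{Ser} to each step of the series.

(b) Let $T$ be a maximal torus and $N=N_G(T)$. Every twisted form of $G$ has a maximal torus over $F$, so $H^1(F,N)\to H^1(F,G)$ is onto. We have $N^\circ=T\times U_1$ with $U_1$ unipotent. By~\cite[Theorem 1.1]{Bri}, some finite subgroup of $(N/T)(k)$ meets every component. Let $S\subset N$ be its preimage. Then $S\to N/U_1$ is onto, and its kernel is a finite \'etale $p$-group (trivial if $p=0$). Since $\on{cd}_p(F)\leqslant1$, the map $H^1(F,S)\to H^1(F,N/U_1)$ is onto. The target is $H^1(F,N)$ by (a).
\end{proof}

\section{Specialization over a discrete valuation ring}\label{s.spec}

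\begin{prop}\label{p.dvr}
Let $A$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$. Let $G$ be a reductive $A$-group scheme, or a linear algebraic group over a subfield of $A$. Let $\mc X$ be a family of $G$-varieties over $A$ with $\mc X_{\cl\kappa}$ admissible. Then $\ed(\mc X_{\cl K})\geqslant\ed(\mc X_{\cl\kappa})$.
\end{prop}

We begin with two lemmas on torsors. If $O$ is a discrete valuation ring with uniformizer $\pi$ and fraction field $L$, we write $O_n=O[\pi^{1/n}]$ and $L_n=L(\pi^{1/n})$. The ring $O_n$ is a discrete valuation ring with the same residue field, even if the residue characteristic divides $n$. The first lemma uses a standard fixed point argument; compare~\cite{Lar}, and~\cite{Flo} in characteristic zero.

\begin{lemma}\label{l.building}
Let $O$ be henselian. Let $G$ be a reductive $O$-group scheme such that $G^\circ$ is split, $G/G^\circ$ is constant, and $G(O)\to G/G^\circ$ is onto. If $\beta\in H^1(L,G)$ is split by an unramified extension, then $\beta_{L_n}$ extends to a $G$-torsor over $O_n$ for some $n$.
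\end{lemma}

\begin{proof}
Represent $\beta$ by a cocycle $z\colon\Gamma\to G(L')$, where $L'/L$ is finite unramified Galois, with group $\Gamma$ and valuation ring $O'$. Let $\mc B=\mc B^{\rm red}\times V$ be the extended Bruhat--Tits building of $G^\circ$ over $L'$, with $V$ a real vector space. Let $o$ be its standard hyperspecial point, whose stabilizer in $G^\circ(L')$ is $G^\circ(O')$. The group $G(O')\rtimes\Gamma$ acts on $G^\circ_{O'}$, and hence on $(\mc B,o)$ by transport of structure. Since $G(L')=G^\circ(L')G(O')$, we obtain an action of $G(L')\rtimes\Gamma$ on $\mc B$. The stabilizer of $o$ in $G(L')$ is $G(O')$.

Let $\Gamma$ act by $\gamma*x=z_\gamma\gamma(x)$. By the fixed point theorem~\cite[\S3.2]{BT}, it stabilizes a facet of $\mc B^{\rm red}$, and so fixes its barycenter. On $V$ it fixes the average of the orbit of $0$. Both points are rational. Hence there is a fixed point $x=g(o+\lambda/n)$, with $g\in G^\circ(L')$, $\lambda\in X_*$ and $n\geqslant1$.

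Now $\mc B$ embeds equivariantly in the building over $L'_n$. There $x=ho$, with $h=g\lambda(\pi^{\pm1/n})$. Thus $h^{-1}z_\gamma\gamma(h)$ fixes $o$ for all $\gamma$. It is therefore a cocycle with values in $G(O'_n)$, and it defines a torsor over $O_n$.
\end{proof}

\begin{lemma}\label{l.torsor}
Let $A$ be complete, with uniformizer $\pi$ and algebraically closed residue field $\kappa$, and let $G$ be reductive over $A$. Let $R\supset A$ be a discrete valuation ring with uniformizer $\pi$, fraction field $R_K$ and residue field $F$. If $\alpha\in H^1(R,G)$ and $\alpha_F$ is admissible, then $\ed_\kappa(\alpha_F)\leqslant\ed_K(\alpha_{R_K})$.
\end{lemma}

\begin{proof}
We may assume that $R$ is complete. Let $p=\on{char}(\kappa)$. Suppose that $\alpha_{R_K}$ descends to a torsor $\beta$ over $L\subset R_K$, with $\trdeg_K L=e$. We may take $L$ algebraically closed in $R_K$. Then $O=R\cap L$ is a henselian discrete valuation ring with uniformizer $\pi$. Its residue field $F_0\subset F$ has transcendence degree $\leqslant e$ over $\kappa$.

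Since $\Gal(R_K)\to\Gal(L)$ is onto, the image of $\Gal(L)$ in $G/G^\circ$ is the monodromy group of $\alpha_F$. The wild inertia subgroup of $\Gal(L)$ is a normal pro-$p$ subgroup, so its image is trivial. (This use of normality comes from~\cite{BRV}.) Hence over the maximal tame extension
\[ L^{\rm t}=\bigcup_{p\nmid m}L^{\rm nr}(\pi^{1/m}) \]
the torsor $\beta$ is induced from $G^\circ$. Every finite extension of $L^{\rm t}$ has degree a power of $p$, or degree $1$ if $p=0$. By Theorem~\ref{t.GD}, $\beta$ is trivial over $L^{\rm t}$.

Thus some $\beta_{L_m}$ is split by an unramified extension. The hypotheses of Lemma~\ref{l.building} on $G$ hold because $A$ is strictly henselian. So $\beta_{L_n}$ extends to a torsor $\tilde\beta$ over $O_n$, for some $n$. The torsors $\tilde\beta_{R_n}$ and $\alpha_{R_n}$ have isomorphic generic fibers. Over a complete discrete valuation ring, a torsor under a reductive group scheme is determined by its generic fiber~\cite[Lemma 3.4(b)]{RS22}. Hence they are isomorphic, and $\alpha_F$ descends to $F_0$.
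\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.dvr}]
By (E1) we may enlarge $A$. So assume that $A$ is complete and $\kappa$ is algebraically closed. After a finite extension of $K$, we have $\ed_K(\mc X_K)=\ed(\mc X_{\cl K})$. In the non-reductive case we may also assume that Lemma~\ref{l.unip}(a) applies over a subfield of $A$.

Remove from $\mc X$ the non-smooth locus, and the closures of the non-free loci of the two fibers. The generic points of $\mc X_\kappa$ survive, because their local rings in $\mc X$ have dimension $1$. Now $G$ acts freely, and by Artin's theorem $Q=\mc X/G$ is a smooth quasi-separated algebraic space over $A$. The generic point of $Q_\kappa$ has residue field $F=\kappa(\mc X_\kappa)^G$. It has an affine \'etale neighborhood with the same residue field~\cite[Tag 0BBP]{SP}. Let $R$ be the local ring of this neighborhood, and let $\alpha$ be the pullback to $R$ of the torsor $\mc X\to Q$.

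Then $R$ is a discrete valuation ring with uniformizer $\pi$, and $R_K$ is an extension of $K(\mc X_K)^G$. Therefore
\[ \ed(\mc X_{\cl K})\geqslant\ed_K(\alpha_{R_K})\quad\text{and}\quad\ed_\kappa(\alpha_F)=\ed(\mc X_\kappa). \]
In the non-reductive case, pushing $\alpha$ to $G/U$ changes neither of its two essential dimensions, by Lemma~\ref{l.unip}(a). Lemma~\ref{l.torsor} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t.family}}\label{s.family}

Let $\Lambda=\{b\in B\mid\ed(\mc X_{\cl b})\leqslant n\}$. Every specialization of points of $B$ is realized by a morphism from the spectrum of a discrete valuation ring~\cite[II, 7.1.9]{EGA}. So $\Lambda$ is stable under specialization, by Proposition~\ref{p.dvr} and (E1).

By noetherian approximation, $G$, $\mc X$ and the action descend along a morphism $\rho\colon B\to B_0$, with $B_0$ of finite type over $\Z$. By (E1), $\Lambda$ is a union of fibers of $\rho$. There are countably many fibers. Each is a noetherian topological space underlying a scheme, and so has finitely many generic points. The set $\Lambda$ is the union of the closures of those generic points that it contains. \qed

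\section{Counterexamples}\label{s.counter}

In this section we prove Theorem~\ref{t.sharp}. The field $k$ is algebraically closed of characteristic $p>0$. For a finitely generated field $F/k$, we let $R$ be the henselization of $F[t]_{(t)}$.

\begin{lemma}\label{l.spread}
If $\alpha\in H^1(F,G)$ satisfies $\ed_{k(t)}(\alpha_{R[1/t]})<\ed_k(\alpha)$, then semicontinuity fails for $G$, in a smooth family over a smooth curve.
\end{lemma}

\begin{proof}
The inequality already holds over a finite extension $F^+$ of $F(t)$ inside $R[1/t]$. The algebraic closure of $k(t)$ in $F^+$ is the function field of a smooth curve $B$, and $F^+/k(B)$ is regular. The discrete valuation ring $R\cap F^+$ has uniformizer $t$ and residue field $F$, and it dominates a point $b_0\in B$. So it is the local ring of an irreducible smooth $B$-scheme $\mc P$ at a generic point of $\mc P_{b_0}$.

Shrink $\mc P$ and $B$ around these points, so that $\alpha$ extends to a torsor $\mc X\to\mc P$ and all geometric fibers of $\mc P\to B$ are irreducible. Then $\ed(\mc X_{b_0})=\ed_k(\alpha)$ exceeds the essential dimension of the geometric generic fiber.
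\end{proof}

\subsection*{Finite groups}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(b)]
Assume the condition on subgroups. By Section~\ref{s.family}, it suffices to prove the inequality of Proposition~\ref{p.dvr} for a non-admissible special fiber. Its monodromy group is then a non-trivial subgroup of $k\rtimes k^\times$. Every twisted form of $\A^1$ under this group is $\A^1$, so $\ed(\mc X_{\cl\kappa})\leqslant1$. If $\ed(\mc X_{\cl K})=0$, then after enlarging $K$ the torsor $\alpha$ from the proof of Proposition~\ref{p.dvr} is generically trivial. Being finite \'etale, it is then trivial, which is a contradiction. So $\ed(\mc X_{\cl K})\geqslant1$.

For the converse, by (E3) we may assume that $G$ itself has a normal subgroup $N\simeq(\Z/p)^s$ with $s\geqslant1$, and that $G$ does not embed in $k\rtimes k^\times$. By Bertini's theorem there is a connected $G$-torsor $\beta$ over the function field $F_0$ of a curve $C$. Let $N_\beta$ be the twist of $N$ by $\beta$. By Hilbert's Theorem 90, the Galois-equivariant homomorphisms $N_\beta\to F_0^{\rm sep}$ span all homomorphisms. As $F_0$ is infinite, one of them is injective. So $N_\beta$ is the kernel of a monic separable additive polynomial $f\in F_0[z]$ of degree $q=p^s$.

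Choose a separating element $x\in F_0$, and put $F=F_0(u,a)$, where $u^q=x$ and $a$ is a variable. Let $\alpha$ be the $G$-torsor over $F$ obtained by twisting $\beta$ by the $N_\beta$-torsor $f(z)=a$.

The surface corresponding to $\alpha$ is irreducible. It is fibered over a curve, with geometric generic fiber $\A^1$, and $N$ acts by translations along the fibers. Suppose it compresses to a curve. Since $N$ acts faithfully on that curve, the compression is non-constant on the fibers. So the curve is rational and $G\subset\PGL_2(k)$. But then $G$ fixes the unique fixed point of $N$ on $\P^1$, contrary to assumption. Hence $\ed_k(\alpha)=2$.

By Hensel's lemma, the inclusion $F_0\subset F$ lifts to a $k$-embedding $j\colon F_0\to R$ with
\[ j(x)=t^q\bigl(f^j(u/t)+a\bigr), \]
where $f^j$ is obtained by applying $j$ to the coefficients of $f$. Indeed, this is an equation for an $R$-point of $C$. Modulo $t$ it reads $x=u^q$, and $x$ is generically \'etale on $C$.

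The twist of $j_*\beta$ by $f^j(z)=a$ is a torsor over $R$ with reduction $\alpha$, so it is $\alpha_R$. Over $R[1/t]$, the substitution $z\mapsto z+u/t$ identifies $f^j(z)=a$ with $f^j(z)=j(x)/t^q$. Thus $\alpha_{R[1/t]}$ descends to $j(F_0)(t)$, which has transcendence degree $\leqslant1$ over $k(t)$. Now apply Lemma~\ref{l.spread}.
\end{proof}

\subsection*{Unipotent elements at a torsion prime}
Let $\sigma\in G(F)$ satisfy $\sigma^{p^n}=1$, and let $\chi\colon\Gal(F)\to\Z/p^n$ be a character. We write $\sigma_*\chi$ for the class of the cocycle $\gamma\mapsto\sigma^{\chi(\gamma)}$. The next lemma is a variant of Tits' examples of anisotropic unipotent elements~\cite{Tit}; see also~\cite{Gil}.

\begin{lemma}\label{l.sigma}
Let $p$ be a torsion prime of $G$. There exist $r\geqslant0$, $n\geqslant1$ and $\sigma\in G(k(y_1,\dots,y_r))$ with $\sigma^{p^n}=1$, with the following property. For every field $F\supset k$ and every surjective $\chi\colon\Gal(F)\to\Z/p^n$, the torsor $\sigma_*\chi$ is non-trivial over $F((y_1))\cdots((y_r))$. For $G=\PGL_p$ one can take $r=n=1$.
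\end{lemma}

\begin{proof}
If $p$ divides $|G/G^\circ|$, take $r=0$. Let $\sigma$ be the unipotent part of an element of $G(k)$ whose image in $G/G^\circ$ has order $p$.

Otherwise it suffices to treat $H=G^\circ/R_u(G^\circ)$. Indeed, an element of $H(k(y_1,\dots,y_r))$ of order $p$ lifts to an element of $G^\circ(k(y_1,\dots,y_r))$ of $p$-power order, and the map $H^1(-,G^\circ)\to H^1(-,G)$ has trivial kernel.

Fix a maximal torus $T\subset H$ and a set $\Psi$ as in Definition~\ref{d.torsion}, with $p$-torsion in $X_*/\Z\Psi^\vee$. For a root $\rho\notin\Psi$ there are $\nu\in X_*$ and $m\geqslant1$ such that $\langle-,\nu\rangle$ vanishes modulo $m$ on $\Psi$ but not on $\rho$. The connected centralizer of $\nu(\mu_m)$ is reductive~\cite[A.8.12]{CGP}. Its roots are those divisible by $m$ when paired with $\nu$. Iterating, we descend from $H$ to a subgroup with root system $\Psi$. So the following two steps suffice.

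\smallskip
\emph{Step 1. The lemma holds, with $r=n=1$, for a connected reductive group $M$ with $p$-torsion in $\pi_1(M)=X_*/\Z\Psi^\vee$.}

In the extended affine Weyl group, the stabilizer of an alcove maps isomorphically onto $\pi_1(M)$. So it contains an element $(\lambda,w)$ of order $p$, with $\lambda\neq0$ in $\pi_1(M)$. Lift $w$ to a unipotent element $\dot w\in N_M(T)(k)$, and put $\sigma=\lambda(y)\dot w$. Then $\sigma^p=\dot w^p$ is a unipotent element of $T(k)$, so $\sigma^p=1$.

Let $F'/F$ be the cyclic extension defined by $\chi$, and let $\chi(\gamma)=1$. If $\sigma_*\chi$ is trivial, then $\sigma=g^{-1}\gamma(g)$ with $g\in M(F'((y)))$. The connected components of the loop group of $M$ give a homomorphism $M(F'((y)))\to\pi_1(M)$~\cite[Theorem 5.1]{PR}. It is $\gamma$-invariant and sends $\sigma$ to $\lambda$. This is a contradiction.

\smallskip
\emph{Step 2. If the lemma holds for the connected centralizer $M'$ of $\nu(\mu_m)$ in $M$, then it holds for $M$, with one more variable $s$.}

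Let $z^m=s$. The formula $\iota(g)=\nu(z)g\nu(z)^{-1}$ is invariant under $z\mapsto\zeta z$ for $\zeta\in\mu_m$. So it defines a homomorphism $\iota\colon M'\to M$ over $k(s)$. We replace $\sigma$ by $\iota(\sigma)$. It is enough to show, for any field $F\supset k$, that a cocycle $c\colon\Gal(F'/F)\to M'(F')$ is trivial if $\iota(c)$ is trivial over $F((s))$.

Write $\iota(c_\gamma)=g^{-1}\gamma(g)$ with $g\in M(F'((s)))$. Let $\mc F$ be the flag variety of $M$, and fix $b\in\mc F(k)$. The point $x(z)=\nu(z)^{-1}g^{-1}b$ of $\mc F(F'((z)))$ satisfies
\[ c_\gamma\gamma(x)=x\quad\text{and}\quad x(\zeta z)=\nu(\zeta)^{-1}x(z)\quad(\zeta\in\mu_m). \]
Since $\mc F$ is proper, we may set $z=0$. We obtain a point $x_0\in\mc F(F')$, fixed by the group scheme $\mu_m$, with $c_\gamma\gamma(x_0)=x_0$.

Taking $\mu_m$-invariants is exact, so $\on{Lie}(M')$ surjects onto each tangent space of $\mc F^{\mu_m}$. Hence each component of $\mc F^{\mu_m}$ is a closed $M'$-orbit, isomorphic to the flag variety of $M'$. The point $x_0$ therefore reduces $c$ to a split Borel subgroup of $M'$, and $c$ is trivial.
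\end{proof}

\subsection*{Torsors that determine their field of definition}
Fix an ordinary elliptic curve $E$ over $k$, and put $F_d=k(E^d)$. Choose distinct points $c_1,c_2,c_3\in E(k)$. Since $E(k)$ is divisible, there are $h,h'\in k(E)^\times$ with
\[ \on{div}(h)\equiv c_1-c_3,\qquad\on{div}(h')\equiv c_2-c_3\pmod\ell. \]
Let $h_i,h_i'\in F_d$ be their pullbacks along the $i$th projection. We identify $\mu_\ell$ with $\Z/\ell$, and write $\{\,\cdot\,,\dots,\cdot\,\}$ for cup products of Kummer classes.

\begin{lemma}\label{l.degree}
Let $k\subset L\subset F_d$. If the Kummer classes of all $h_i$ and $h_i'$ descend to $L$, then $[F_d:L]$ is finite and prime to $\ell$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Iterated residues show that $\{h_1,\dots,h_d\}\neq0$. So $L$ has cohomological dimension at least $d$, and $F_d/L$ is finite.

Let $v$ be the valuation of the divisor $\{c_1\}\times E^{d-1}$, and let $v'$ be its normalized restriction to $L$. As $v'$ is divisorial,
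\begin{equation}\label{e.ef} [F_d:L]=\sum_{w\mid v'}e_wf_w, \end{equation}
where $e_w$ and $f_w$ are the ramification index and the residue degree. We show that $w=v$ gives the only term prime to $\ell$.

Choose $g_i,g_i'\in L$ equal to $h_i,h_i'$ modulo $\ell$th powers in $F_d$. Since $v(h_1)\equiv1\pmod\ell$, we have $\ell\nmid e_v$ and $\ell\nmid v'(g_1)$. It follows that $\ell$ divides $v'(g_1')$, as well as $v'(g_i)$ and $v'(g_i')$ for $i\geqslant2$. So for $i\geqslant2$ we may take $g_i,g_i'$ to be units at $v'$. Their residues $\bar g_i,\bar g_i'\in k(v')$ have the classes of $h_i,h_i'$ in $k(v)=F_{d-1}$. By induction, $\ell\nmid f_v$.

Now suppose that $\ell\nmid e_wf_w$. Then $\ell\nmid w(h_1)$ and $\ell\mid w(h_1')$. Hence the center $Z$ of $w$ lies in $\{c_1\}\times E^{d-1}$. Restriction from $k(v')$ to $k(w)$ is injective on mod $\ell$ cohomology. So over $k(w)$ the classes of $\bar g_i$ and $\bar g_i'$ are independent for each $i\geqslant2$, and $\{\bar g_2,\dots,\bar g_d\}\neq0$.

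Suppose $w$ were non-trivial on the $i$th copy of $k(E)$, for some $i\geqslant2$. The group $k((x))^\times/\ell$ is cyclic. So some product $h_i^ah_i'^b$ with $(a,b)\not\equiv(0,0)$ would be an $\ell$th power in the completion at $w$, contradicting independence. Hence $h_2,\dots,h_d$ are units at the generic point of $Z$, and the non-zero class $\{\bar g_2,\dots,\bar g_d\}$ comes from $k(Z)$. Thus $\dim Z\geqslant d-1$, and $w=v$.
\end{proof}

Let $\psi$ be the $(\Z/\ell)^{4d}$-torsor over $F_d$ consisting of the isogeny $[\ell]\colon E^d\to E^d$ and the Kummer classes of all $h_i,h_i'$.

\begin{prop}\label{p.rigid}
Let $F=F_d(a_1,\dots,a_n)$ be purely transcendental over $F_d$. If $\psi_F$ descends to a subfield $k\subset L\subset F$ with $\trdeg_kL\leqslant d$, then $L\subset F_d$.
\end{prop}

\begin{proof}
Write $L=k(P)$, and let $f\colon E^d\times\A^n\dashrightarrow P$ be the corresponding map. For general $c\in k^n$, its restriction $f_c$ to $E^d\times\{c\}$ pulls the descended torsor back to $\psi$. Apply Lemma~\ref{l.degree} to the function field of the image of $f_c$. We find that $\dim P=d$ and that $f_c$ is dominant, of degree $m$ prime to $\ell$.

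The descended torsor includes an $E^d[\ell]$-cover $Q\dashrightarrow P$. The map $f$ lifts to an equivariant map $\tilde f\colon E^d\times\A^n\dashrightarrow Q$, where $E^d[\ell]$ acts by translations on the first factor. The map $\tilde f_c$ also has degree $m$. Define
\[ g\colon Q\dashrightarrow E^d,\qquad g(q)=\sum_{x\in\tilde f_c^{-1}(q)}x, \]
counting each point with multiplicity the inseparable degree $p^j$. This is a rational map, because $[p^j]$ factors through the $j$th Frobenius. It satisfies $g(\epsilon q)=g(q)+m\epsilon$ for $\epsilon\in E^d[\ell]$.

Since its target is an abelian variety, $g\circ\tilde f$ has the form $(x,a)\mapsto\varphi(x)+x_0$, with $\varphi\in\on{End}(E^d)$. On $E^d[\ell]$ the map $\varphi$ is multiplication by $m$. So $\ker\varphi$ has no $\ell$-torsion, and $\varphi$ is an isogeny. Hence $k(Q)$ has a subfield of transcendence degree $d$ that is algebraic over $F_d$. Therefore $L$ is algebraic over $F_d$, which is algebraically closed in $F$.
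\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(a)]
If $p$ is not a torsion prime of $G$, apply Theorem~\ref{t.family}. Suppose that it is. Take $r,n,\sigma$ from Lemma~\ref{l.sigma}, and put $d=r+n$. Choose a local parameter at a point of $E$, and denote its pullbacks to $E^d$ by $y_1,\dots,y_r,u_1,\dots,u_n$. Write $F_n\subset F_d$ for the function field of the last $n$ factors.

Let $F=F_d(a_1,\dots,a_n)$. Let $\chi_a$ be the Artin--Schreier--Witt character of the Witt vector $a=(a_1,\dots,a_n)$. We apply Lemma~\ref{l.spread} to the $G\times(\Z/\ell)^{4d}$-torsor $\alpha=(\sigma_*\chi_a,\psi)$.

\smallskip
\emph{Claim 1: $\ed_k(\alpha)>d$.} The field $F$ embeds in $F_n(a)((y_1))\cdots((y_r))$, so $\sigma_*\chi_a$ is non-trivial by Lemma~\ref{l.sigma}. If $\ed_k(\alpha)\leqslant d$, then $\sigma_*\chi_a$ descends to $F_d$ by Proposition~\ref{p.rigid}. Specialize $a$ to a general point $c\in k^n$. Since $\chi_c=0$, the descended torsor is trivial, a contradiction.

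\smallskip
\emph{Claim 2: $\ed_{k(t)}(\alpha_{R[1/t]})\leqslant d$.} Let $\phi$ be the Frobenius on Witt vectors, let $[t]$ be the Teichm\"uller lift, and let $u=(u_1,\dots,u_n)$. Define $b=(b_1,\dots,b_n)\in W_n(R)$ by
\[ b=\phi(u)-[t]^{p-1}u+[t]^pa. \]
Then $b_i\equiv u_i^p\pmod t$, and $[t]^{-p}b=a+(\phi-1)([t]^{-1}u)$. So over $R[1/t]$ the torsor $\sigma_*\chi_a$ descends to $k(t,y_1,\dots,y_r,b_1,\dots,b_n)$.

Let $F'\subset F_d$ be generated by $F_n^p$ and the function field of the first $r$ factors. It is finite and separable over $k(y_1,\dots,y_r,u_1^p,\dots,u_n^p)$. By Hensel's lemma, the inclusion $F'\subset F$ lifts to a $k$-embedding $j\colon F'\to R$ with $j(y_i)=y_i$ and $j(u_i^p)=b_i$.

Since $F_d/F'$ is purely inseparable, $\psi$ descends to a torsor $\psi'$ over $F'$. The finite \'etale torsors $j_*\psi'$ and $\psi_R$ have the same reduction, so they are isomorphic. Thus $\alpha_{R[1/t]}$ descends to $j(F')(t)$, which proves the claim.
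\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(c)]
For $G=\PGL_p$ we have $r=n=1$ and $d=2$. The surface $E^2$ has $b_2=6$, Picard number $4$ and torsion-free $\ell$-adic cohomology. So $\Br(E^2)\{\ell\}$ is a non-zero divisible group. By the K\"unneth formula there are $\epsilon,\epsilon'\in H^1(E,\Z/\ell)$ such that $\omega=\on{pr}_1^*\epsilon\cup\on{pr}_2^*\epsilon'$ is non-zero in $\Br(E^2)$.

In the previous proof, replace $\psi$ by the $(\PGL_\ell)^4$-torsor given by the symbol algebras
\[ \beta_1=\{h_1,h_2\},\quad\beta_2=\{h_1,h_2'\},\quad\beta_3=\{h_1',h_2\},\quad\omega. \]
This torsor is induced from $\psi$, so Claim 2 still holds. For Claim 1 we need the analogues of Lemma~\ref{l.degree} and Proposition~\ref{p.rigid}.

Suppose first that the four algebras descend to $L\subset F_2$. Then $F_2/L$ is finite, since $\beta_1\neq0$. Take $v$ and $v'$ as in Lemma~\ref{l.degree}. For $w\mid v'$ the residue maps satisfy $\partial_w\circ\on{res}=e_w\cdot\on{res}\circ\partial_{v'}$. The residues of $\beta_1,\beta_2,\beta_3$ at $v$ are the classes of $h_2,h_2',1$. So $\ell\nmid e_v$, and $\ell\nmid f_v$ by Lemma~\ref{l.degree} with $d=1$.

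If $\ell\nmid e_wf_w$, it follows that $\partial_w\beta_1$ and $\partial_w\beta_2$ are independent and that $\partial_w\beta_3=0$. As before, independence forces $w$ to be trivial on the second copy of $k(E)$. Then $\partial_w\beta_1=w(h_1)(\bar h_2)$ and $\partial_w\beta_3=w(h_1')(\bar h_2)$. Hence $\ell\nmid w(h_1)$ and $\ell\mid w(h_1')$, so $w=v$. By~\eqref{e.ef}, $[F_2:L]$ is prime to $\ell$.

Now suppose that the algebras descend to $L=k(P)\subset F_2(a)$, with $\dim P\leqslant2$. As in Proposition~\ref{p.rigid}, we obtain a dominant map $f_c\colon E^2\dashrightarrow P$ of degree $m$ prime to $\ell$. We have $\omega=f_c^*\omega_L$ for some $\omega_L\in\Br(L)[\ell]$. The corestriction of $\omega$ is $m\omega_L\neq0$. Corestriction preserves unramified classes, so $\Br_{\rm nr}(L)\{\ell\}$ has a non-zero divisible subgroup.

If $L\not\subset F_2$, then one of the two copies of $k(E)$ is not algebraic over $L$. A general fiber $E\times\A^1$ of the corresponding projection then dominates $P$. Since $\Br(E\times\P^1)\{\ell\}=0$, restriction and corestriction show that $\Br_{\rm nr}(L)\{\ell\}$ has finite exponent. This contradiction shows that $L\subset F_2$.
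\end{proof}

\section{Proofs of Theorems~\ref{t.free} and~\ref{t.Q}}\label{s.free}

In this section $A$ is a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $\kappa$. The following lemma is essentially due to Starr and de Jong~\cite{SdJ}. We prove it in the form we need.

\begin{lemma}\label{l.lift}
Let $S$ be a reductive $A$-group scheme. Let $\tau$ be an $S$-torsor over a finitely generated field $F/\kappa$ of transcendence degree $e\geqslant1$. There are a smooth quasi-projective $A$-scheme $\mc P$ and an $S$-torsor $\mc Y\to\mc P$ such that:
\begin{enumerate}
\item[(i)] $\mc P_\kappa$ is irreducible with function field $F$, and $\mc Y_F\simeq\tau$;
\item[(ii)] $\mc P_K$ is projective and geometrically irreducible of dimension $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $S$ in $\on{SL}_n$. For $r\gg0$ let $V=\on{Mat}_{n\times r}\oplus A^r$, where $S$ acts by left multiplication on the first summand. The group $S$ is geometrically reductive. So $A[V]^S$ is finitely generated and $S\backslash\GL_n$ is affine~\cite[Theorems 6.3.3, 9.4.1, 9.7.6]{Alp}. Let $Z=\on{Proj}A[V]^S$.

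Let $\Delta$ be a maximal minor and $v$ a coordinate on $A^r$. The function $\Delta v$ is invariant. The open set $\{\Delta v\neq0\}\subset\P(V)$ is $\GL_n\times\A^N$, where $N\geqslant r-1$ and $S$ acts on the first factor only. The corresponding open set of $Z$ is $(S\backslash\GL_n)\times\A^N$. Taking unions over all $\Delta$ and $v$, we get an $S$-torsor $\Omega\to Z^\circ$. Here $Z^\circ\subset Z$ is open and smooth over $A$, with geometrically irreducible fibers of some dimension $s$.

The complement of $\Omega_K$ in $\P(V)_K$ has codimension at least $r-n+1$, and the semistable locus maps onto $Z_K$. Hence, for $r$ large,
\[ \dim(Z_K\setminus Z^\circ_K)\leqslant s+\dim S-(r-n+1)<s-e. \]

Since $H^1(F,\GL_n)=1$, the torsor $\tau$ is the fiber of $\GL_n\to S\backslash\GL_n$ over an $F$-point. Use generators of $F$ as coordinates in $\A^N$. This gives a point $\xi\in Z^\circ_\kappa$ with residue field $F$, over which the fiber of $\Omega$ is $\tau$. Its codimension in $Z^\circ_\kappa$ is $c=s-e$. Choose a very ample line bundle $\mc L$ on $Z$ and sections $s_0,\dots,s_c\in H^0(Z,\mc L)$ such that $s_0(\xi)\neq0$ and $\pi,s_1/s_0,\dots,s_c/s_0$ is a regular system of parameters at $\xi$.

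This property persists if we add elements of $\pi H^0(Z,\mc L)$ to $s_1,\dots,s_c$. The tuples so obtained are Zariski dense in $H^0(Z_K,\mc L)^c$. By Bertini's theorem~\cite[6.11]{Jou}, we may thus assume that the generic fiber of $\{s_1=\dots=s_c=0\}$ lies in $Z^\circ_K$, and is smooth and geometrically irreducible of dimension $e$. This scheme is also smooth over $A$ at $\xi$, and $\xi$ is a generic point of its special fiber. Removing a closed subset of the special fiber, we obtain $\mc P$. Let $\mc Y$ be the restriction of $\Omega$ to $\mc P$.
\end{proof}

\begin{prop}\label{p.lift}
Let $G$ be a reductive $A$-group scheme, or assume that $\kappa\subset A$ and let $G$ be a linear algebraic $\kappa$-group. Let $X$ be an admissible $G_\kappa$-variety. Then there is a $G$-torsor $Y$ over a smooth projective geometrically irreducible $K$-variety, with $\dim(Y)=\dim(X)$ and $\ed(Y_{\cl K})=\ed(X)$.
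\end{prop}

\begin{proof}
Let $e=\ed(X)$ and $d=\dim(X)-\dim(G)$. If $e=0$, take $Y=G_K\times\P^d$. Otherwise $\tau_X$ descends to a torsor $\tau$ over a subfield $F$ of transcendence degree $e$. We may take $F$ algebraically closed in $\kappa(X)^G$. Then $\tau$ has the same monodromy group as $\tau_X$, so it is admissible. Moreover, $\ed_\kappa(\tau)=e$.

If $G$ is reductive, put $S=G$. Otherwise use Lemma~\ref{l.unip}(b) to reduce the structure of $\tau$ to a reductive subgroup $S$. Apply Lemma~\ref{l.lift} and induce from $S$ to $G$. We obtain a $G$-torsor $\mc Y\to\mc P$, which is a family of $G$-varieties over $A$. By Proposition~\ref{p.dvr},
\[ e=\ed(\mc Y_\kappa)\leqslant\ed(\mc Y_{\cl K})\leqslant\dim\mc P_K=e. \]
By (E2), $Y=\mc Y_K\times\P^{d-e}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.free}]
Choose $t\in k\setminus k_0$; it is transcendental over $k_0$. Apply Proposition~\ref{p.lift} to $A=k_0[t]_{(t)}$ and a model of $X$ over $k_0$. Then extend scalars from $k_0(t)$ to $k$, using (E1).
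\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Q}]
Apply Proposition~\ref{p.lift} to the strict henselization of $\Z_{(p)}$, whose fraction field is algebraic over $\Q$. For the second assertion, take $X$ with $\ed(X)=\dim(X)-\dim(G)=\ed(G_{\cl\F_p})$.
\end{proof}

\end{document}
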